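\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Markov dilations from a semicircular element]{Markov dilations on
non-commutative path space from two functions of a semicircular element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dabrowski's dilation theorem for completely Markov
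semigroups on finite von Neumann algebras. It covers all symmetric semigroups
and his class of non-symmetric ones. The process is a limit of stationary
tracial Markov chains, so positivity and traciality are automatic. A step of
the chain is a conjugation by a function of an operator-valued semicircular
element: an exponential for the diffusion, the sign function for the drift.
We then show that the limit is the state defined by Dabrowski's moment
equations.
\end{abstract}
\maketitle

\section*{Introduction}

This paper gives a new proof of the main theorem of \cite{D} (Theorem 20
there). Let $\phi_t=e^{-tA/2}$ be a semigroup of unital, trace preserving,
completely positive maps on a finite von Neumann algebra $(M,\tau)$. Suppose
that $A$ is symmetric, or more generally that $A=\Delta+D$ in the sense of
forms, with $\Delta$ symmetric and $D$ an antisymmetric derivation subject to a
domain condition. The theorem provides a tracial von Neumann algebra
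$\hat M\supset M$ and a group of automorphisms $\alpha_t$ such that
\[
E_M(\alpha_t(x))=\phi_t(x),\qquad x\in M,\ t\geq0 .
\]
The joint moments of the $\alpha_t(x)$ are those that It\^o's formula predicts
for a stationary free diffusion. Some hypothesis on $A$ is necessary, by
\cite{HM}.

We know of two earlier proofs. In \cite{D} the moments are defined by a
recursion. Positivity comes from a long combinatorial expansion in squares.
The approximating states are not traces when $D\neq0$, and traciality is
recovered in the limit by a further cancellation argument. Junge, Ricard and
Shlyakhtenko \cite{JRS} independently treated the symmetric case. Their
manuscript is unpublished, and we rely on the accounts in \cite{D,JW}: they
solve a stochastic differential equation for bounded approximations of the
generator and use ultraproducts.

Our proof needs no stochastic calculus, and the approximants that construct
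the dilation are all traces. It rests on one formula. If $S$ is a semicircular
element with unital covariance $R$, and $v$ has Chebyshev coefficients
$\hat v_m$, then
\begin{equation}\label{cheb}
E\bigl(v(S)^*\,x\,v(S)\bigr)=\sum_{m\geq0}|\hat v_m|^2R^m(x).
\end{equation}
The choice $v(S)=e^{i\theta S}$ gives a small step in the direction $-\Delta$,
and this settles the symmetric case. The choice $v(S)=\sgn S$, over
$M\oplus M$, shows that for \emph{every} unital trace preserving completely
positive map $T$, a fixed average of the maps $T(T^*T)^k$ is factorizable. For
a suitable resolvent $T$ this average is a small step in the direction $-D$.
Trotter's product formula and weak compactness finish the construction.

The use of the sign function (Lemmas \ref{sign} and \ref{drift}) is the main
new point; we have not met it elsewhere. Several other ingredients are
borrowed. Conjugation by $e^{i\theta S}$ is a free analogue of the random
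unitary dilations of K\"ummerer and Maassen \cite{KM}, and may be viewed as one
time step of the approach of \cite{JRS}. The semicircular elements are
Shlyakhtenko's \cite{Sh}, and the chains are Anantharaman-Delaroche's
\cite{AD}. Limits from discrete to continuous time appear in \cite{Ar,CJSZ}.
The path space, the moment equations, their reading as Boolean cumulants,
identity \eqref{duhamel} and the use of an energy identity to pass to the limit
come from \cite{D}. No result of \cite{D} or \cite{JRS} is assumed.

Section 1 recalls path spaces and chains. Section 2 constructs the dilation
(Theorem \ref{main}); a reader who wants only the dilation can stop there.
The statement in \cite{D} also describes the state, through ``level families''
and their resolvent approximations. Section 3 proves that description (Theorem
\ref{moments}).

\section{Path space and discrete chains}

A \emph{tracial algebra} is a von Neumann algebra with a faithful normal
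tracial state, always written $\tau$, and $\langle x,y\rangle=\tau(x^*y)$.
Embeddings are unital and trace preserving. A \emph{Markov map} on $M$ is a
unital, trace preserving, completely positive map. It is a contraction on $M$,
$L^2(M)$ and $L^1(M)$, and its $L^2$-adjoint is a Markov map.

For $I\subset\R$, the path space $\PP_{I,alg}(M)$ is the unital free product of
copies $M^{[t]}$, $t\in I$, of $M$. Its universal $C^*$-completion is
$\PP_{I,max}(M)$, and $x^{[t]}$ is the copy of $x$ at time $t$. A
\emph{monomial} is a product of such letters.

A \emph{coupling} is a tracial algebra $N$ with two embeddings
$\iota_0,\iota_1:M\to N$. Its \emph{transition map} is the Markov map
$P=\iota_0^*\iota_1$; such maps are called factorizable. The direct sum of two
couplings, with equal weights, has the mean of their transition maps as its
transition map. A coupling is \emph{reversible} if a trace preserving
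automorphism of $N$ exchanges $\iota_0$ and $\iota_1$.

Take copies $N_k$, $k\in\Z$, of $N$. Identify $\iota_1(M)\subset N_{k-1}$ with
$\iota_0(M)\subset N_k$, call this copy $j_k(M)$, and form the iterated tracial
amalgamated free product
\[
\N=\cdots*_{j_{-1}(M)}N_{-1}*_{j_0(M)}N_0*_{j_1(M)}N_1*_{j_2(M)}\cdots .
\]
This is the \emph{chain} of the coupling (see \cite[\S6]{AD}). By associativity
of amalgamated free products, the past $\N_{\leq k}=\bigvee_{i<k}N_i$ and the
future $\N_{\geq k}=\bigvee_{i\geq k}N_i$ are free over $j_k(M)$. Their
conditional expectations therefore satisfy
\begin{equation}\label{markov}
E_{\leq k}\,j_{k+m}=j_kP^m,\qquad E_{\geq k}\,j_{k-m}=j_kP^{*m}\qquad(m\geq0).
\end{equation}
The joint law of $(j_k)$ is invariant under $k\mapsto k+1$. If the coupling is
reversible, it is also invariant under $k\mapsto-k$.

\section{Construction of the process}

\subsection{Dirichlet forms and resolvents}\label{setting}

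Let $e^{-t\Delta}$ be a strongly continuous semigroup of self-adjoint Markov
maps on $L^2(M)$. Put
\[
\V=\dom\Delta^{1/2},\qquad
\tE(x,y)=\langle\Delta^{1/2}x,\Delta^{1/2}y\rangle,\qquad \B=\V\cap M .
\]
We write $\tE(x)=\tE(x,x)$ and give $\V$ the graph norm. We use two standard
facts \cite{DL}. First, $\B$ is a $*$-algebra, dense in $\V$. Second, if
$u=u^*\in\V$ and $g:\R\to\R$ is Lipschitz, then $g(u)\in\V$ and
$\tE(g(u))\leq\operatorname{Lip}(g)^2\tE(u)$.

Let $\kappa$ be a bounded sesquilinear form on $\V$ such that
$\kappa(x^*,y^*)=\overline{\kappa(x,y)}=-\kappa(y,x)$ and
\begin{equation}\label{leibniz}
\kappa(z,xy)=\kappa(x^*z,y)+\kappa(zy^*,x),\qquad x,y,z\in\B .
\end{equation}
Taking $x=y=1$ shows that $\kappa(\cdot,1)=0=\kappa(1,\cdot)$. Let $A$ be the
operator of the closed sectorial form $\E=\tE+\kappa$, so that
$\E(x,y)=\langle x,Ay\rangle$, and let $\phi_t=e^{-tA/2}$. We assume that
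\begin{equation}\label{core}
\C=\dom A\cap\dom\Delta\cap M\quad\text{is dense in }\V .
\end{equation}
The hypotheses of \cite[Theorem 20]{D} are of this form: $\kappa$ is the
antisymmetric part of the Dirichlet form, and \eqref{leibniz} is equation (3)
there. Every symmetric Markov semigroup is included, with $\kappa=0$.

For $\psi\in\C$ put $D\psi=A\psi-\Delta\psi$. Then
$\kappa(x,\psi)=\langle x,D\psi\rangle$, $\re\langle\psi,D\psi\rangle=0$ and
$A^*\psi=\Delta\psi-D\psi$. Replacing $\kappa$ by $-\kappa$ exchanges $A$ and
$A^*$ and preserves $\C$.

\begin{lemma}\label{resolvent}
Let $\lambda>0$ and $\mu\in\R$. For $y\in L^2(M)$ let $Ty\in\V$ be the
Lax--Milgram solution of
\[
\langle x,Ty\rangle+\lambda\tE(x,Ty)+\mu\kappa(x,Ty)=\langle x,y\rangle,
\qquad x\in\V .
\]
Then $T$ is a Markov map, and $T^*$ is obtained by changing $\mu$ to $-\mu$.
In particular the $\phi_t$ are Markov maps.
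\end{lemma}

\begin{proof}
Only complete positivity is not immediate. We claim that $\kappa(u_-,u)=0$ for
$u=u^*\in\V$, where $u=u_+-u_-$. If $u$ is bounded, \eqref{leibniz} gives
$(k+1)\kappa(u^k,u)=\kappa(1,u^{k+1})=0$. Approximate $t\mapsto t_-$ uniformly
on $[-\|u\|,\|u\|]$ by polynomials $g_k$ with $|g_k'|\leq1$ there. Then
$g_k(u)\to u_-$ weakly in $\V$, and the claim follows. In general, the
truncations $u_m$ of $u$ at $\pm m$ tend to $u$ in $L^2$ and have no larger
$\V$-norm. Hence $u_m\to u$ in $\V$ and $(u_m)_-\to u_-$ weakly in $\V$, which
proves the claim.

The inequality $\tE(|u|)\leq\tE(u)$ gives $\tE(u_-,u_+)\leq0$, so
$\tE(u_-,u)\leq0$. If $y\geq0$, then $u=Ty$ is self-adjoint, and the choice
$x=u_-$ yields $0\leq\langle u_-,y\rangle\leq-\|u_-\|_2^2$. Thus $T$ is
positive. The same proof applies to matrices over $M$, since the entrywise
extension of $\kappa$ satisfies \eqref{leibniz}.
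\end{proof}

\subsection{Two functions of a semicircular element}\label{semicircular}

Let $R$ be a unital completely positive map on a unital $C^*$-algebra $Q$. Let
$H$ be its GNS correspondence, generated by $\xi$ with
$\langle\xi,x\xi\rangle=R(x)$. On the Fock module
$Q\Omega\oplus H\oplus H^{\otimes_Q2}\oplus\cdots$ let $\ell$ be creation by
$\xi$, so that $\ell^*x\ell=R(x)$. Put $S=\ell+\ell^*$ and
$E=\langle\Omega,\cdot\,\Omega\rangle$. We use the following result
\cite[Proposition 2.20]{Sh}: if $Q$ is a tracial algebra and $R$ is a
self-adjoint Markov map, then $\tau\circ E$ makes $W^*(Q,S)$ a tracial algebra.

Since $\ell^*\ell=1$, the element $S$ has the standard semicircle law, and
$U_m(S)\Omega=\xi^{\otimes m}$. Here
$U_m(2\cos t)=\sin((m+1)t)/\sin t$ are the orthonormal polynomials of that law.
So if $v=\sum\hat v_mU_m$, then $v(S)\Omega=\sum\hat v_m\xi^{\otimes m}$.
Different tensor powers are orthogonal, and
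$\langle\xi^{\otimes m},x\xi^{\otimes m}\rangle=R^m(x)$. This proves
\eqref{cheb} for continuous $v$, and for bounded Borel $v$ in the tracial case.

For $v(t)=e^{i\theta t}$ we have $|\hat v_0|^2=1-\theta^2+O(\theta^4)$,
$|\hat v_1|^2=\theta^2+O(\theta^4)$ and $\sum|\hat v_m|^2=1$. Therefore
\begin{equation}\label{rotation}
E\bigl(e^{-i\theta S}\,\cdot\,e^{i\theta S}\bigr)=1-\theta^2(1-R)+O(\theta^4),
\end{equation}
as operators on any space on which $R$ is a contraction, with a universal
constant. In the tracial case with $Q=M$, the maps $\iota_0(x)=x$ and
$\iota_1(x)=e^{-i\theta S}xe^{i\theta S}$ form a coupling with this transition
map. We call it the \emph{rotation coupling}. It is reversible: the Fock
grading gives an automorphism $\sigma$ that fixes $M$ and sends $S$ to $-S$, and
$e^{-i\theta S}\sigma(\cdot)e^{i\theta S}$ exchanges $\iota_0$ and $\iota_1$.

\begin{lemma}\label{sign}
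There are numbers $p_k\geq0$ with $\sum_{k\geq0}p_k=1$ and $p_k=O(k^{-2})$ such
that, for every Markov map $T$, the map $\sum_kp_kT(T^*T)^k$ is the transition
map of a coupling.
\end{lemma}

\begin{proof}
Let $v=\sgn$. It is odd, so its even coefficients vanish; put
$p_k=|\hat v_{2k+1}|^2$. The function $\sgn(\cos t)\sin t$ has bounded
variation, so
\[
\hat v_m=\frac2\pi\int_0^\pi\sgn(\cos t)\sin t\,\sin((m+1)t)\,dt=O(1/m).
\]
On $Q=M\oplus M$, with equal weights, $R(x\oplus y)=T^*y\oplus Tx$ is a
self-adjoint Markov map. The element $U=\sgn S$ is a self-adjoint unitary, and
\eqref{cheb} gives
\[
E\bigl(U(x\oplus0)U\bigr)=0\oplus\sum_kp_kT(T^*T)^kx .
\]
For $e=1\oplus0$ this shows that $\tau(eUeU)=0$. Both $e$ and $UeU$ have trace
$\frac12$, so $UeU=1-e$. The coupling is the corner of $W^*(Q,S)$ under $1-e$,
with $\iota_0(x)=0\oplus x$ and $\iota_1(x)=U(x\oplus0)U$.
\end{proof}

\subsection{Drift, diffusion and the product formula}\label{steps}

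\begin{lemma}\label{drift}
There are couplings whose transition maps $F_\e$ satisfy, for $\psi\in\C$ and
$\e\to0$,
\[
\e^{-1}(1-F_\e)\psi\to D\psi,\qquad \e^{-1}(1-F_\e^*)\psi\to-D\psi
\quad\text{in }L^2(M).
\]
\end{lemma}

\begin{proof}
If $\kappa=0$, take the trivial coupling $N=M$, $\iota_0=\iota_1=\mathrm{id}$.
Otherwise let $T$ be given by Lemma \ref{resolvent} with $\lambda=\e^2$ and
$\mu=\e$, and put $F_\e=\sum p_kT(T^*T)^k$. The vector
$\psi_\e=\psi+\e D\psi+\e^2\Delta\psi$ satisfies $T\psi_\e=\psi$, so
\[
(1-T)\psi=\e T(D\psi+\e\Delta\psi).
\]
It follows first that $T\to1$ strongly, and then that
$\e^{-1}(1-T)\psi\to D\psi$. In the same way $T^*\to1$ strongly and
$\e^{-1}(1-T^*)\psi\to-D\psi$.

Put $L=1-T^*T=(1-T^*)+T^*(1-T)$. These limits give $\|L\psi\|_2=o(\e)$. Since
$\re\langle\psi,D\psi\rangle=0$, we also have
$\|L^{1/2}\psi_\e\|_2^2=\|\psi_\e\|_2^2-\|\psi\|_2^2=O(\e^2)$, whence
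$\|L^{1/2}\psi\|_2=O(\e)$. For $0\leq r\leq1$ we have
$0\leq1-(1-r)^k\leq\min(kr,\sqrt{kr})$. By the spectral theorem,
\[
\|(T-F_\e)\psi\|_2\leq\sum_kp_k
\min\bigl(k\|L\psi\|_2,\ \sqrt k\,\|L^{1/2}\psi\|_2\bigr).
\]
As $\sum p_k\sqrt k<\infty$, this is $o(\e)$ by dominated convergence. The same
argument applies to $F_\e^*=\sum p_kT^*(TT^*)^k$.
\end{proof}

Put $\eta_n=n(n+\Delta)^{-1}$. The bounded operators $\Delta_n=n(1-\eta_n)$
increase to $\Delta$. Let $\e_n=n^{-5}$, and take the rotation coupling with
$R=\eta_n$ and $\theta=n^{-2}$, so that $\theta^2=n\e_n$. By \eqref{rotation}
its transition map is $1-\e_n\Delta_n+o(\e_n)$. The \emph{$n$-th coupling} is
the direct sum of this one and the coupling of $F_{\e_n}$. Its transition map
$P_n$ satisfies
\begin{equation}\label{An}
A_n:=2\e_n^{-1}(1-P_n)=\Delta_n+\e_n^{-1}(1-F_{\e_n})+o(1)
\end{equation}
in $B(L^2(M))$. Thus $A_n\psi\to A\psi$ and $A_n^*\psi\to A^*\psi$ for
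$\psi\in\C$.

\begin{lemma}\label{trotter}
If $k_n\e_n\to t$, then $P_n^{k_n}\to\phi_t$ and $P_n^{*k_n}\to\phi_t^*$
strongly.
\end{lemma}

\begin{proof}
By Trotter's theorem for powers of contractions \cite[Theorem IX.3.6]{Ka}, the
first limit holds as soon as $(1+A_n)^{-1}\to(1+A)^{-1}$ strongly. Fix $y$ and
put $u_n=(1+A_n)^{-1}y$. Then $\|u_n\|_2\leq\|y\|_2$ and
\begin{equation}\label{en}
\|u_n\|_2^2+\re\langle u_n,A_nu_n\rangle=\re\langle u_n,y\rangle .
\end{equation}
Suppose $u_n\to u$ weakly along a subsequence. Since $F_{\e_n}$ is a
contraction, \eqref{An} gives
\[
\liminf_n\re\langle u_n,A_nu_n\rangle\geq\sup_m\langle u,\Delta_mu\rangle .
\]
So $u\in\V$, and the right side is $\tE(u)$. For $\psi\in\C$,
\[
\langle\psi,y\rangle=\langle(1+A_n^*)\psi,u_n\rangle\to
\langle\psi,u\rangle+\E(\psi,u).
\]
By \eqref{core}, $u=(1+A)^{-1}y$. Hence
$\re\langle u,y\rangle=\|u\|_2^2+\tE(u)$, and \eqref{en} gives
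$\limsup\|u_n\|_2\leq\|u\|_2$. So $u_n\to u$ in norm. The adjoints are treated
in the same way.
\end{proof}

\subsection{The dilation}

\begin{theorem}\label{main}
Under the hypotheses of \S\ref{setting}, there is a translation invariant
tracial state $\tau$ on $\PP_{\R,max}(M)$ that restricts to the given trace on
each $M^{[t]}$. Let $\hat M$ be its GNS von Neumann algebra, identify $M$ with
$M^{[0]}$, and let $\widetilde M$ be generated by the times $t\geq0$.

Translation induces a pointwise $\|\cdot\|_2$-continuous group of trace
preserving automorphisms $\alpha_t$ of $\hat M$. For $t\geq0$ they restrict to
endomorphisms of $\widetilde M$. If $E_{\leq s}$ is the expectation onto the
algebra generated by the times $\leq s$, then
\[
E_{\leq s}(\alpha_t(x))=\alpha_s(\phi_{t-s}(x)),\qquad x\in M,\ s\leq t .
\]
In particular $E_M\alpha_t=\phi_t$ on $M$ for $t\geq0$.

If $\phi_t$ is symmetric, then $\tau$ is invariant under every reflection of
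the time axis. The reflection $t\mapsto-t$ induces a trace preserving
involutive automorphism $\beta$ of $\hat M$ that fixes $M$, and
$\beta\alpha_t\beta=\alpha_{-t}$.
\end{theorem}

\begin{proof}
Map $\PP_{\R,max}(M)$ to the chain of the $n$-th coupling by
$x^{[t]}\mapsto j_{\lfloor t/\e_n\rfloor}(x)$. Pulling back the trace gives a
tracial state $\tau_n$ with the right restriction to each $M^{[t]}$. Let $\tau$
be a weak$^*$ cluster point of $(\tau_n)$.

We have $\|j_{k+1}(x)-j_k(x)\|_2^2=2\re\langle x,x-P_nx\rangle\to0$. So moving
each letter of a fixed monomial by one step changes its trace by $o(1)$.
Rounding commutes with translations and reflections up to one step. Hence
$\tau$ inherits translation invariance from the chains. It also inherits
reflection invariance when $\kappa=0$, because the couplings are then
reversible. These symmetries of $\tau$ extend to $\hat M$ and give $\alpha_t$
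and $\beta$.

Let $Y$ be a monomial with times $\leq s$. By \eqref{markov},
\[
\tau_n(Yx^{[t]})=\tau_n\bigl(Y(P_n^{k_n}x)^{[s]}\bigr),\qquad
k_n=\lfloor t/\e_n\rfloor-\lfloor s/\e_n\rfloor .
\]
Lemma \ref{trotter} gives $\tau(Yx^{[t]})=\tau(Y(\phi_{t-s}x)^{[s]})$, which is
the formula for $E_{\leq s}$. Finally
$\|x^{[t]}-x^{[s]}\|_2^2=2\re\langle x,x-\phi_{t-s}x\rangle$, and continuity
follows.
\end{proof}

\section{Moments of the process}

As in \cite[\S2.1]{D}, we now suppose that
$\tE(x,y)=\langle\delta x,\delta y\rangle$, where $\delta$ maps $\V$ to a normal
Hilbert $M$-bimodule. On $\B$ it is a derivation, and it is real:
$\langle\delta x,y\,\delta z\rangle=\langle\delta(z^*)y^*,\delta(x^*)\rangle$.
For $a,b\in\V$ and $c\in M$, the carr\'e du champ $\Gamma(a,c,b)\in L^1(M)$ is
defined by
\[
\tau(\Gamma(a,c,b)z)=\langle\delta(a^*),c\,\delta(b)z\rangle,\qquad z\in M .
\]
Clearly $\|\Gamma(a,c,b)\|_1\leq\|c\|\,\tE(a)^{1/2}\tE(b)^{1/2}$. We also use
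that the semigroup of a closed sectorial form is analytic and restricts to a
strongly continuous semigroup on the form domain \cite[\S1.4]{Ou}. Convergence
of elements of $M$ means, unless stated otherwise, bounded convergence in
$\|\cdot\|_2$.

\subsection{Approximation of the carr\'e du champ}

Put $G_\alpha=\alpha(\alpha+A)^{-1}$ and $A^{(\alpha)}=\alpha(1-G_\alpha)$. With
$\ell$ the creation operator for $R=G_\alpha$, put
\begin{align*}
\Gamma_\alpha(a,c,b)&=\tfrac\alpha2[\ell,a^*]^*\,c\,[\ell,b]\\
&=\tfrac\alpha2\bigl(G_\alpha(acb)-G_\alpha(ac)b-aG_\alpha(cb)
+aG_\alpha(c)b\bigr).
\end{align*}
Define $\hat\Gamma_\alpha$ and $\tilde\Gamma_\alpha$ likewise, with $A^*$ and
$\Delta$ in place of $A$.

\begin{lemma}\label{gamma}
If $a,b\in\B$ and $c_\alpha\to c$, then
$\Gamma_\alpha(a,c_\alpha,b)\to\Gamma(a,c,b)$ in $L^1(M)$ as
$\alpha\to\infty$. The same holds for $\hat\Gamma_\alpha$ and
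$\tilde\Gamma_\alpha$.
\end{lemma}

\begin{proof}
For $z\in\B$, the Leibniz rule and reality of $\delta$ give
\[
2\tau(z^*\Gamma(a,1,b))=\tE(zb^*,a)+\tE(a^*z,b)-\tE(z,ab).
\]
By \eqref{leibniz} we may replace $\tE$ by $\E$ here. Differentiating
$s\mapsto\langle\phi_s^*z,\phi_{t-s}(a)\phi_{t-s}(b)\rangle$ therefore yields
\begin{equation}\label{duhamel}
\phi_t(ab)-\phi_t(a)\phi_t(b)
=\int_0^t\phi_s\bigl(\Gamma(\phi_{t-s}a,1,\phi_{t-s}b)\bigr)\,ds
=t\,\Gamma(a,1,b)+o(t)
\end{equation}
in $L^1$. Also
$\|\phi_ta-a\|_2^2=-\frac12\int_0^t\E(\phi_ta-a,\phi_sa)\,ds=o(t)$. Hence
\[
\phi_t(ab)-\phi_t(a)b-a\phi_t(b)+ab=t\,\Gamma(a,1,b)+o(t).
\]
Integrating against $\frac{\alpha^2}4e^{-\alpha t/2}dt$ gives
$\Gamma_\alpha(a,1,b)\to\Gamma(a,1,b)$. The same follows for a fixed middle
argument $c\in\B$, because
$\Gamma(a,c,b)=\Gamma(ac,1,b)-a\Gamma(c,1,b)$, and similarly for
$\Gamma_\alpha$. These arguments apply to $-\kappa$ and to $0$ as well.

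For $d\in M$, Cauchy--Schwarz gives
\[
\|\Gamma_\alpha(a,d,b)\|_1^2\leq
\tau(\Gamma_\alpha(a,1,a^*))\,\tau(\Gamma_\alpha(b^*,d^*d,b)).
\]
The last factor equals $\tau(d^*d\,\hat\Gamma_\alpha(b,1,b^*))$. For
$d=c_\alpha-\phi_\sigma c$ it tends to
$\tau(|c-\phi_\sigma c|^2\,\Gamma(b,1,b^*))$, which is small for small
$\sigma>0$. Since $\phi_\sigma c\in\B$, and
$\Gamma(a,\phi_\sigma c,b)\to\Gamma(a,c,b)$ by normality, the lemma follows.
\end{proof}

\subsection{Level families and cumulants}

A \emph{word} is a tuple $w=(x_1,Y_1,x_2,\dots,Y_{p-1},x_p)$, where $x_i\in M$
and the $Y_i$ are monomials. Its \emph{length} is its total number of letters,
and $w^{[t]}=x_1^{[t]}Y_1\cdots Y_{p-1}x_p^{[t]}$. A \emph{cutting} $\pi$
selects some of the $Y_i$, possibly none. It writes
$w=(w_1,Z_1,\dots,Z_{r-1},w_r)$, where the $Z_i$ are the selected monomials and
the $w_i$ are words. If $f$ maps words to $M$, put
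\[
f[\pi]=(f(w_1),Z_1,\dots,Z_{r-1},f(w_r)).
\]

A \emph{forward level family} assigns an element $f_{s,t}(w)\in M$ to each
$s\leq t$ and each word whose $Y_i$ have times $\leq s$. It defines maps that
lower the top time:
\[
\Phi_{s,t}(Y_0w^{[t]}Y_p)=\sum_\pi Y_0\,f_{s,t}[\pi]^{[s]}\,Y_p .
\]
A \emph{backward} family $h$ is the mirror image in time. Let $Y$ be a monomial
with times $\geq u$. Lower its top time to the next one, and repeat until only
time $u$ is left; call the result $\EE_u(Y)\in M$. If the times of $Y$ are
$\leq u$, define $\EE_u(Y)$ in the same way from $h$. The functional
\emph{induced} on path space is $Y\mapsto\tau(\EE_uY)$.

The families $f,h$ are \emph{mutually affiliated to $A$ and $A^*$} if they
satisfy the following equations and their mirror images (with $\phi^*$ in place
of $\phi$). For one letter, $f_{s,t}(x)=\phi_{t-s}x$. For $p\geq2$,
\begin{equation}\label{ito}
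\begin{gathered}
f_{s,t}(w)=\int_s^t\phi_{u-s}(g_u)\,du,\\
g_u=\sum_{\pi:\,r\geq2}\Gamma\Bigl(f_{u,t}(w_1),\
\EE_u\bigl(Z_1f_{u,t}(w_2)^{[u]}Z_2\cdots Z_{r-1}\bigr),\ f_{u,t}(w_r)\Bigr).
\end{gathered}
\end{equation}
One also requires $f$ to be bounded, with $u\mapsto f_{u,t}(w)$ locally in
$L^2(\V)$, and likewise for $h$. Summing over the inner cuts puts \eqref{ito} in
the form of \cite[Definition 8]{D}. The right side involves only shorter words,
so there is at most one solution.

We compare \eqref{ito} with a discrete identity. By a \emph{chain of mesh $\e$}
we now mean a $C^*$-algebra containing copies $M^{[k]}$, $k\in\Z$, with
compatible conditional expectations $E_{\leq k}$ and $E_{\geq k}$. Their ranges
increase, respectively decrease, with $k$, and contain $M^{[k]}$. For $k\leq l$
and $Y_i$ in the range of $E_{\leq k}$, define the Boolean cumulant
\[
B_{k,l}(w)=E_{\leq k}\Bigl(x_1^{[l]}E_{\leq k}^\perp\bigl(Y_1x_2^{[l]}\cdots
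E_{\leq k}^\perp(Y_{p-1}x_p^{[l]})\bigr)\Bigr),\qquad E^\perp=1-E .
\]
Its norm is at most $2^{p-1}$ times the product of the norms of the entries.
Suppose that the cumulants $B_{k,k+1}$ take values in $M^{[k]}\cong M$. Then so
do all the $B_{k,l}$, and
\begin{equation}\label{chainrule}
E_{\leq k}(w^{[l]})=\sum_\pi B_{k,l}[\pi]^{[k]},\qquad
B_{k,l}(w)=\sum_\pi B_{k,m}\bigl(B_{m,l}[\pi]\bigr)\quad(k\leq m\leq l).
\end{equation}
For the first identity, insert $1=E_{\leq k}^\perp+E_{\leq k}$ before each
$Y_i$. For the second, substitute
$E_{\leq k}^\perp=E_{\leq m}^\perp+E_{\leq k}^\perp E_{\leq m}$, and
$E_{\leq k}=E_{\leq k}E_{\leq m}$ in front. In both cases bimodularity then
gives the stated sum. The second identity also shows, by induction on $l-k$,
that the values lie in $M$. Backward cumulants are defined from $E_{\geq k}$.
By \eqref{chainrule}, conditional expectations of monomials are computed from
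the cumulants exactly as $\EE_u$ is computed from $f$ and $h$.

\subsection{Passage to the limit}

Consider chains of meshes $\e_n\to0$ with the following properties, and their
mirror images (with $P_n^*$, $A^*$, $\phi^*$).
\begin{enumerate}
\item[(K1)] $B_{k,k+1}$ takes values in $M$, and on one letter it is a Markov
map $P_n$. We have $2\e_n^{-1}(1-P_n)\to A$ pointwise on $\C$, and
$P_n^{k_n}\to\phi_t$ strongly when $k_n\e_n\to t$.
\item[(K2)] Put $q_n(x)=\e_n^{-1}(\|x\|_2^2-\|P_nx\|_2^2)$. For $p\geq2$,
\[
\|B_{k,k+1}(w)\|_1\leq C\e_n\,q_n(x_1)^{1/2}q_n(x_p)^{1/2},
\]
where $C$ is the product of the norms of the other entries.
\item[(K3)] Let $k$ and $w$ vary with $n$. Suppose $x_1,x_p\in\C$ are fixed, the
other $x_i$ converge, the $Y_i$ are bounded, and
$E_{\geq k}(Y_1x_2^{[k]}\cdots Y_{p-1})\to c$ in $M$. Then
$\e_n^{-1}B_{k,k+1}(w)\to\Gamma(x_1,c,x_p)$ in $L^1$.
\end{enumerate}
From (K1) and the identity $1-P_n^*P_n=(1-P_n^*)+P_n^*(1-P_n)$ we get
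\begin{equation}\label{qn}
\e_n^{-1}(1-P_n^*P_n)\psi\to\Delta\psi,\qquad\psi\in\C .
\end{equation}

Write $w^n\to w$ if these words have the same shape and the same times, and
their letters converge. In the $n$-th chain a time $t$ is read as
$\lfloor t/\e_n\rfloor$. Fix $s_0\leq t$, with all times of $w$ at most $s_0$,
and put $k_0=\lfloor s_0/\e_n\rfloor$, $l=\lfloor t/\e_n\rfloor$. Define
\[
f^n_u=B_{k+1,l}(w^n)\ \ \text{if }k=\lfloor u/\e_n\rfloor\in[k_0,l),\qquad
f_u=f_{u,t}(w)\ \ \text{if }u\in[s_0,t].
\]
Functions of $u$ are extended by zero.

\begin{proposition}\label{limit}
Under {\rm(K1)--(K3)}, mutually affiliated families $f,h$ exist. If $w^n\to w$,
the following statements and their mirror images hold.
\begin{enumerate}
\item[(i)] $B_{k,l}(w^n)\to f_{s,t}(w)$ whenever $k_0\leq k\leq l$ and
$k\e_n\to s$.
\item[(ii)] $u\mapsto f_u$ belongs to $L^2(\V)$. For every compactly supported
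step function $\psi$ with values in $\C$,
\[
\int q_n(f^n_u-\psi_u)\,du\to\int\tE(f_u-\psi_u)\,du .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the length, in both time directions at once. Abbreviate
$B_k=B_{k,l}(w^n)$. By \eqref{chainrule},
\begin{equation}\label{euler}
B_k=P_nB_{k+1}+\e_n\gamma_k,\qquad
\gamma_k=\e_n^{-1}\sum_{\pi:\,r\geq2}B_{k,k+1}\bigl(B_{k+1,l}[\pi]\bigr).
\end{equation}
Put $g^n_u=\gamma_{\lfloor u/\e_n\rfloor}$. For $p=1$, both $g^n$ and $g$ are
zero.

\emph{Step 1: $g^n\to g$ in $L^1(du;L^1(M))$.} Fix a cutting. Approximate
$f_{u,t}(w_1)$ and $f_{u,t}(w_r)$ in $L^2(\V)$ by $\C$-valued step functions,
and substitute these for the outer entries in the terms of $g^n$ and $g$. By
(K2), the bound on $\Gamma$, Cauchy--Schwarz and (ii) for shorter words, the
$\limsup$ of the error is as small as we please. By (i) for shorter words, the
inner entries converge, and the conditional expectation in (K3) converges to
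the middle argument in \eqref{ito}. So after the substitution (K3) gives
convergence for almost every $u$, while (K2) and \eqref{qn} give a uniform
bound. Dominated convergence concludes, and shows that $g$ is Bochner
integrable.

\emph{Step 2: proof of} (i). Iterating \eqref{euler} gives
\[
B_k=P_n^{l-k}B_l+\e_n\sum_{i=k}^{l-1}P_n^{i-k}\gamma_i ,
\]
where $B_l=0$ if $p\geq2$. By Step 1 and (K1), this converges in $L^1$ to the
expression defining $f_{s,t}(w)$. The $B_k$ are bounded in $M$. So the limit
lies in $M$ with the same bound, and the convergence holds in $L^2$. Likewise
$s\mapsto f_{s,t}(w)$ is continuous in $L^1$, hence in $L^2$.

\emph{Step 3: proof of} (ii). From \eqref{euler},
\[
\|B_k\|_2^2-\|B_{k+1}\|_2^2+\e_nq_n(B_{k+1})
=\e_n\re\langle B_k+P_nB_{k+1},\gamma_k\rangle .
\]
Summing over $k$ and using Steps 1 and 2, we obtain
\[
\int q_n(f^n_u)\,du\to
J:=\|f_t\|_2^2-\|f_{s_0}\|_2^2+2\re\int\langle f_u,g_u\rangle\,du .
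\]
The limit satisfies an equation of the same form as \eqref{euler}, namely
$f_u=\phi_\sigma f_{u+\sigma}+\sigma g^\sigma_u$, where
$g_u^\sigma=\sigma^{-1}\int_0^\sigma\phi_v(g_{u+v})\,dv$ tends to $g$ in
$L^1(du;L^1(M))$ as $\sigma\to0$. The same computation, integrated over
$u\in[s_0,t-\sigma]$, gives $\int_{s_0+\sigma}^tq^\sigma(f_u)\,du\to J$, with
\[
q^\sigma(x)=\sigma^{-1}\bigl(\|x\|_2^2-\|\phi_\sigma x\|_2^2\bigr)
=\sigma^{-1}\int_0^\sigma\tE(\phi_vx)\,dv .
\]
Lower semicontinuity of $\tE$ and Fatou's lemma show that $f\in L^2(\V)$.
Strong continuity of $\phi$ on $\V$ and dominated convergence then give
$J=\int\tE(f_u)\,du$. This is (ii) for $\psi=0$. The general case follows by
expanding the square and using \eqref{qn}.
\end{proof}

\subsection{Two sequences of chains}

We check (K1)--(K3) first for the chains of Section 2, and then for chains
adapted to $G_\alpha$. The forward and backward verifications are the same.
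Identify $M$ with $M^{[k]}$, write $x'=x^{[k+1]}$, and put
$\zeta(x)=x'-P_nx$.

In both cases the past and the $x'$ act on a module with the inner product
given by $E_{\leq k}$. We will exhibit a subspace $K$, orthogonal to the past
and stable under it, such that $M\oplus K$ is stable under the $x'$ and has
$M$-valued inner products. Reading the cumulant from right to left then gives,
for $p\geq2$,
\begin{equation}\label{onestep}
\begin{gathered}
B_{k,k+1}(w)=\langle\zeta(x_1^*),X\zeta(x_p)\rangle\in M,\\
X=(Y_1E^\perp_{\leq k}x_2')\cdots(Y_{p-2}E^\perp_{\leq k}x_{p-1}')\,Y_{p-1}.
\end{gathered}
\end{equation}
Since $\tau\langle\zeta(x),\zeta(x)\rangle=\e_nq_n(x)=\e_nq_n(x^*)$,
Cauchy--Schwarz yields (K2).

\subsubsection*{The tracial chains}
Let $K$ be spanned by the alternating products of centred elements of
$\N_{\leq k}$ and $\N_{\geq k}$ that end in $\N_{\geq k}$. Freeness gives the
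required properties of $K$. Hence (K2) holds, and (K1) follows from
\S\ref{steps}.

For $b\in\C$ put $m_b=i\theta[b,S]\oplus0\in N_k$. Then
$\zeta(b)=m_b+o(\sqrt{\e_n})$ in $L^2$. Indeed, the error in the rotation
summand is $O(\theta^2)$. In the drift summand,
$\|b'-b\|_2^2=2\re\langle b,(1-F_{\e_n})b\rangle=o(\e_n)$. Finally
$\|b-P_nb\|_2=O(\e_n)$. As $\theta^2=n\e_n$ and the summand has weight
$\frac12$,
\begin{equation}\label{bracket}
E_M(m_acm_b)=\e_n\tilde\Gamma_n(a,c,b),\qquad a,b\in\C,\ c\in M .
\end{equation}

We claim that $\|(x'-x)Ym_b\|_2=o(\sqrt{\e_n})$ if $x$ converges and $Y$ is
bounded in the past. The rotation component of $x'-x$ has norm $O(\theta)$, and
$\|m_b\|_2=O(\sqrt{\e_n})$, so this component is negligible. The drift
component $d$ is bounded, and $\|d\|_2\to0$. Since $d\,E_M(Y)m_b=0$, we may
assume $E_M(Y)=0$. Freeness and \eqref{bracket} then give
\[
\|dYm_b\|_2^2=\tau(m_b^*ym_b)=\e_n\tau(\tilde\Gamma_n(b^*,y,b)),\qquad
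y=E_M\bigl(Y^*E_M(d^*d)Y\bigr)\to0 .
\]
Lemma \ref{gamma} proves the claim.

Now $Ym_b\in K$ is fixed by $E_{\leq k}^\perp$. So in \eqref{onestep} we may
replace the inner $x_i'$ by $x_i$, from right to left, and drop the
projections. With $Z=Y_1x_2\cdots Y_{p-1}$, freeness gives
\[
B_{k,k+1}(w)=E_M(m_{x_1}Zm_{x_p})+o(\e_n)
=\e_n\tilde\Gamma_n(x_1,E_{\geq k}Z,x_p)+o(\e_n)
\]
in $L^1$. Lemma \ref{gamma} yields (K3).

\subsubsection*{The resolvent chains}
Let $f^\alpha,h^\alpha$ solve the affiliation equations with the bounded data
$A^{(\alpha)}$, $\Gamma_\alpha$ (and $A^{(\alpha)*}$, $\hat\Gamma_\alpha$ in
the backward direction). We realize them as limits of cumulants.

Fix $\alpha$ and $\e$, and put $\theta^2=\alpha\e/2$. We build conditional
expectations on $\PP_{\Z,max}(M)$ by induction on the size of an interval of
integers. Let $Q=\PP_{[m,k],max}(M)$, and suppose $E_{\geq k}:Q\to M^{[k]}$ is
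known; it is the identity if $m=k$. Apply \S\ref{semicircular} to $Q$ and
$R=G_\alpha\circ E_{\geq k}$, and let $x^{[k+1]}$ act on the Fock module as
$e^{-i\theta S}x^{[k]}e^{i\theta S}$. The vacuum expectation is a conditional
expectation $\PP_{[m,k+1],max}(M)\to Q$. The mirror construction, with
$G_\alpha^*$, removes the lowest time. Composing these maps defines
$E_{\leq k}$ and $E_{\geq k}$. They are consistent as the interval grows,
because the new $R$ restricts to the old one. This gives a chain of mesh $\e$,
which need not be tracial.

Take for $K$ the closed span of the tensors
$Y_1\xi\otimes\cdots\otimes Y_j\xi x$ with $j\geq1$, $Y_i\in Q$, $x\in M$. It
has the required properties because $R(Q)\subset M$. By \eqref{cheb} and
\eqref{rotation}, the one-letter cumulant is a Markov map
$P=1-\frac\e2A^{(\alpha)}+O(\theta^4)$, and the backward one is $P^*$. Moreover
$x'=x+O(\theta)$ and $\zeta(x)=-i\theta[\ell,x]\Omega+O(\theta^2)$ in norm. So
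\eqref{onestep} gives, in operator norm,
\begin{equation}\label{resstep}
B_{k,k+1}(w)=\e\,\Gamma_\alpha(x_1,E_{\geq k}Z,x_p)+O(\theta^3).
\end{equation}
For fixed $\alpha$, \eqref{euler} is thus the Euler scheme for the equations of
$f^\alpha$. Steps 1 and 2 can be repeated in operator norm, now without any
substitution. By induction on the length,
$B_{k,l}(w)\to f^\alpha_{s,t}(w)$ in norm as $\e\to0$ and $k\e\to s$, hence
uniformly in $s$. In particular $f^\alpha$ and $h^\alpha$ obey the bound on
cumulants, which does not depend on $\alpha$.

Finally let $\alpha_n\to\infty$ and $\alpha_n^3\e_n\to0$, so that
$\theta^3=o(\e_n)$. Then $2\e_n^{-1}(1-P_n)=A^{(\alpha_n)}+o(1)$, which tends
to $A$ on all of $\dom A$. The resolvents therefore converge strongly, and
Trotter's theorem gives (K1). Property (K3) follows from \eqref{resstep} and
Lemma \ref{gamma}. Note also that
\begin{equation}\label{qalpha}
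q_n(x)=\re\langle x,A^{(\alpha_n)}x\rangle+o(1)\|x\|_2^2 .
\end{equation}

\subsection{Summary}

Together with Theorem \ref{main}, the next statement gives all of
\cite[Theorem 20]{D}. Part (c) is what is meant there by
``$\alpha$-approximated''.

\begin{theorem}\label{moments}
Assume the hypotheses of \S\ref{setting} and of this section.
\begin{enumerate}
\item[(a)] There is a unique pair $f,h$ of level families, defined for all
lengths, that are mutually affiliated to $A$ and $A^*$. The maps $\Phi_{s,t}$
are well defined on the algebraic free product and satisfy
$\Phi_{s,u}\Phi_{u,t}=\Phi_{s,t}$, and likewise backwards.
\item[(b)] The functional they induce is the tracial state of Theorem
\ref{main}.
\item[(c)] The families $f^\alpha,h^\alpha$ have the same semigroup property
and are bounded uniformly in $\alpha$. If $\alpha_n\to\infty$ and $w^n\to w$,
then $d^n_s=f^{\alpha_n}_{s,t}(w^n)-f_{s,t}(w)$ satisfies
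\[
\|d^n_s\|_2\to0,\qquad
\int_{s_0}^t\re\langle d^n_s,A^{(\alpha_n)}d^n_s\rangle\,ds\to0 ,
\]
and likewise for $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{limit} to the tracial chains. This gives $f$ and $h$.
The cumulants are multilinear, and they satisfy the evident relations for
deleting an entry equal to $1$. By (i) these properties pass to the limit, so
$\Phi_{s,t}$ is well defined. The second identity of \eqref{chainrule} also
passes to the limit, and it is the semigroup law. This proves (a). By the first
identity of \eqref{chainrule} and (i), $\tau_n(Y)\to\tau(\EE_uY)$ for every
monomial $Y$. This proves (b), and shows that the whole sequence $\tau_n$
converges.

In (c), the bound has been proved, and the semigroup law follows from
\eqref{chainrule} in the same way. Choose $\e_n$ so small that
$\alpha_n^3\e_n\to0$ and that the cumulants of $w^n$ in the resolvent chain are
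within $1/\alpha_n$ of $f^{\alpha_n}_{s,t}(w^n)$ in norm, uniformly in $s$.
Then (i) gives $\|d^n_s\|_2\to0$. By (ii), \eqref{qalpha} and
$\|A^{(\alpha)}\|\leq2\alpha$, the seminorm
$|x|_n^2=\int_{s_0}^t\re\langle x_s,A^{(\alpha_n)}x_s\rangle\,ds$ satisfies
\[
\limsup_n\bigl|f^{\alpha_n}_{\cdot,t}(w^n)-\psi\bigr|_n\leq\|f-\psi\|_{L^2(\V)}
\]
for every $\C$-valued step function $\psi$. For large $\alpha$, the maps
$G_\alpha$ are uniformly bounded on $\V$, so
$\re\langle x,A^{(\alpha)}x\rangle=\re\E(x,G_\alpha x)\leq C\|x\|_\V^2$. Hence
$|f-\psi|_n\leq C^{1/2}\|f-\psi\|_{L^2(\V)}$. Letting $\psi\to f$ in $L^2(\V)$
gives $|d^n|_n\to0$.
\end{proof}

\begin{thebibliography}{CJSZ}
\bibitem[AD]{AD} C. Anantharaman-Delaroche, \emph{On ergodic theorems for free
group actions on noncommutative spaces}, Probab. Theory Related Fields 135
(2006), 520--546.
\bibitem[Ar]{Ar} C. Arhancet, \emph{Dilations of semigroups on von Neumann
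algebras and noncommutative $L^p$-spaces}, arXiv:1603.04901.
\bibitem[CJSZ]{CJSZ} M. Caspers, M. Junge, F. Sukochev and D. Zanin,
\emph{BMO-estimates for non-commutative vector valued Lipschitz functions},
arXiv:1903.10912.
\bibitem[D]{D} Y. Dabrowski, \emph{A non-commutative Path Space approach to
stationary free Stochastic Differential Equations}, arXiv:1006.4351.
\bibitem[DL]{DL} E. B. Davies and J. M. Lindsay, \emph{Non-commutative
symmetric Markov semigroups}, Math. Z. 210 (1992), 379--411.
\bibitem[HM]{HM} U. Haagerup and M. Musat, \emph{Factorization and dilation
problems for completely positive maps on von Neumann algebras}, Comm. Math.
Phys. 303 (2011), 555--594.
\bibitem[JRS]{JRS} M. Junge, \'E. Ricard and D. Shlyakhtenko,
\emph{Noncommutative diffusion semigroups and free probability}, unpublished;
announced in AMS abstract 1063-46-120 (2010).
\bibitem[JW]{JW} Y. Jiao and M. Wang, \emph{Noncommutative harmonic analysis on
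semigroups}, arXiv:1702.08746.
\bibitem[Ka]{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd
ed., Springer, 1976.
\bibitem[KM]{KM} B. K\"ummerer and H. Maassen, \emph{The essentially
commutative dilations of dynamical semigroups on $M_n$}, Comm. Math. Phys. 109
(1987), 1--22.
\bibitem[Ou]{Ou} E. M. Ouhabaz, \emph{Analysis of heat equations on domains},
Princeton University Press, 2005.
\bibitem[Sh]{Sh} D. Shlyakhtenko, \emph{$A$-valued semicircular systems},
J. Funct. Anal. 166 (1999), 1--47.
\end{thebibliography}
\end{document}
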